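\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dg}{\mathrm{d}}

\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large\bf Solving the Blom--Langmann spin--particle systems\\
by one integration by parts}
\end{center}

\begin{abstract}
Blom and Langmann solved a family of Sutherland type systems with several
spins in terms of a product of matrix exponentials. We give a short proof of
their theorem, for any number of particles and spins and for complex initial
data. One integration by parts gives the differential of the Hamiltonian along
the proposed solution, and all of Hamilton's equations can be read off from it.
No Fourier series, symplectic reduction or $r$-matrices are needed. The Lax
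pairs and conservation laws follow from the same computation.
\end{abstract}

\section{Introduction}

In \cite{BL1,BL2} Blom and Langmann introduced models in which $N$ particles
interact through $m$ matrix valued spins. Their main theorem, Result 4 in
\cite{BL2}, solves these models: the positions at time $t$ come from the
eigenvalues of a product of matrix exponentials built from the initial data,
and the partial products determine the spins. The purpose of this paper is to
give a simpler proof of that theorem.

The models extend the Calogero--Moser (CM) and Sutherland systems \cite{CM} and
their spin versions \cite{GH,Woj}. These can be solved by diagonalizing a
freely moving matrix, which is the projection method of Olshanetsky and
Perelomov \cite{OP}. Kazhdan, Kostant and Sternberg \cite{KKS} explained this
method by symplectic reduction, and Gorsky and Nekrasov \cite{GN} related it to
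Yang--Mills theory on a cylinder. The work in such a solution is to show that
the projected motion is generated by the given Hamiltonian and Poisson brackets.

For the models at hand this has been done in several ways. In \cite{BL2} the
Yang--Mills equations are expanded in Fourier modes, the potential $A_0$ is
solved for, the resulting infinite system is compared with Hamilton's
equations, and two Fourier series are summed. Polychronakos obtained the models
by constraining the free motion of several unitary matrices and inverting a
cyclic tridiagonal matrix \cite{P1}, and also by folding an infinite spin CM
system \cite{P2}. Feh\'er and Pusztai compared geodesic equations with Lax
equations derived from dynamical $r$-matrices \cite{FP1}, and later gave finite
and infinite dimensional symplectic reductions for compact groups \cite{FP2}.
Reshetikhin \cite{R} used reduction to solve the closely related periodic spin
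CM chains and to prove their superintegrability.

We keep from \cite{BL2} the matrices $E$, $S$ and $U$ which make up the
solution formula, and the idea that the Hamiltonian is the energy of the field
$E$. What we add is a direct verification. With $A=U^{-1}\partial_tU$, and
$\delta E$ the change of $E$ under an arbitrary variation of the phase space
point, we integrate $\partial_x\tr(A\,\delta E)$ around the circle. The result
is Hamilton's equations. We never have to solve for $A$, to write out the
forces, to check a Lax equation, or to put a Poisson structure on a larger
space. In the language of \cite{KKS,FP2,R}, the identity we obtain expresses
that the projected flow is Hamiltonian; the point is that it can be checked in
three lines without that theory. The potentials are identified by averaging a
function which takes only two values. The proof uses no result of the papers
cited.

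Section \ref{sec2} defines the models and writes the Hamiltonian as a field
energy. Section \ref{sec3} begins with the rational case as a warm-up, then
proves the theorem (Result A) and derives the Lax pairs and conservation laws
(Result B). Two elementary averages are computed in the Appendix. The proof of
the theorem consists of Sections \ref{sec2} and \ref{main} and the Appendix;
the idea can be seen in Section \ref{warm} alone.

\medskip\noindent{\bf Notation.}
Matrices are complex and $N\times N$, with entries $X^{\alpha\beta}$. The unit
matrix is $I$, and $X_\dg$ is the diagonal part of $X$. A dot means
$\partial_t$. We write $\av{f}=\frac1{2\pi}\int_{-\pi}^{\pi}f(x)\,dx$, set
$\sgn(0)=1$, and let $s_{2\pi}\in[-\pi,\pi)$ be $s$ reduced modulo $2\pi$.

\section{Spin--particle systems and their electric field}
\label{sec2}

\subsection{Definition}

Fix a complex number $g\neq0$ and {\em sites} $x_1,\dots,x_m$ with
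\[
x_0:=-\pi<x_1<\dots<x_m<x_{m+1}:=\pi .
\]
A point $z=(Q,P,\rho_1,\dots,\rho_m)$ of phase space consists of complex
diagonal matrices $Q={\rm diag}(q^\alpha)$, $P={\rm diag}(p^\alpha)$ and
arbitrary matrices $\rho_j$. We put $q^{\alpha\beta}=q^\alpha-q^\beta$ and
require $\sin(\pi gq^{\alpha\beta})\neq0$ for $\alpha\neq\beta$. Equivalently,
$e^{-2\pi igQ}$ has distinct eigenvalues. With $x_{jk}=(x_j-x_k)_{2\pi}$, the
Hamiltonian is
\begin{equation}\label{H}
\cH=\frac12\sum_\alpha(p^\alpha)^2
+\frac12\sum_{\alpha\neq\beta}\sum_{j,k=1}^m
 v(x_{jk},q^{\alpha\beta})\rho_k^{\alpha\beta}\rho_j^{\beta\alpha}
+\frac12\sum_\alpha\sum_{j,k=1}^m
 c(x_{jk})\rho_k^{\alpha\alpha}\rho_j^{\alpha\alpha},
\end{equation}
where
\begin{align*}
v(s,r)&=\frac{e^{-igrs}}4\left(\frac1{\sin^2(\pi gr)}
 +\frac{is}\pi\cot(\pi gr)-\frac{|s|}\pi\right),\\
c(s)&=\frac{s^2}{8\pi^2}-\frac{|s|}{4\pi}+\frac1{12}.
\end{align*}
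Time evolution is $\dot X=\{X,\cH\}$, and the non-zero brackets
are\footnote{Section 4.4 of \cite{BL2} prints the first bracket with $p$ and
$q$ interchanged. We use the order of Section 3.1 there, which is the one that
gives $\dot q^\alpha=p^\alpha$.}
\begin{equation}\label{PB}
\{q^\alpha,p^\beta\}=\delta^{\alpha\beta},\qquad
\{\rho_j^{\alpha\beta},\rho_k^{\alpha'\beta'}\}=2\pi ig\,\delta_{jk}
\big(\delta^{\beta\alpha'}\rho_j^{\alpha\beta'}
-\delta^{\beta'\alpha}\rho_j^{\alpha'\beta}\big).
\end{equation}
As in \cite{BL2}, the {\em initial data} are subject to $\mu=0$, where
\[
\mu:=\sum_{j=1}^m(\rho_j)_\dg .
\]

Below, $\delta$ denotes the derivative in an arbitrary direction of phase
space; it need not preserve $\mu=0$. If we write
$\delta\cH=\tr(\cH_Q\,\delta Q+\cH_P\,\delta P)+\sum_j\tr(\cH_j\,\delta\rho_j)$
with $\cH_Q$ and $\cH_P$ diagonal, then by Eq.\ (\ref{PB}) Hamilton's equations
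are $\dot Q=\cH_P$, $\dot P=-\cH_Q$ and $\dot\rho_j=2\pi ig[\rho_j,\cH_j]$.
Hence a curve $z(t)$ is a solution if there are matrices $A_j(t)$ such that,
for all $\delta$,
\begin{equation}\label{crit}
\dot\rho_j=[\rho_j,A_j],\qquad
\delta\cH=\tr(\dot Q\,\delta P-\dot P\,\delta Q)
+\frac1{2\pi ig}\sum_{j=1}^m\tr(A_j\,\delta\rho_j).
\end{equation}

\subsection{The electric field}

By a {\em field} we mean a scalar or matrix function $f$ on $[-\pi,\pi]$ with
$f(-\pi)=f(\pi)$ which is smooth up to the ends of each interval
$(x_j,x_{j+1})$. Its jump at $x_j$ is $\Delta_jf=f(x_j+0)-f(x_j-0)$.
Derivatives in $x$ are always taken between the sites, so that
\begin{equation}\label{ftc}
2\pi\av{\partial_xf}+\sum_{j=1}^m\Delta_jf=0 .
\end{equation}
For matrix fields we put $Df=\partial_xf+ig[Q,f]$.

The sawtooth function $\phi_j(x)=x_j-x+\pi\sgn(x-x_j)$ is a field with slope
$-1$ and mean zero. It has a single jump, from $-\pi$ to $\pi$ at $x_j$. To
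each point $z$ we associate the {\em electric field} $E=E_z$ given by
\begin{equation}\label{E}
E^{\alpha\alpha}=p^\alpha+\sum_{j}\rho_j^{\alpha\alpha}\frac{\phi_j}{2\pi},
\qquad
E^{\alpha\beta}=\sum_{j}\rho_j^{\alpha\beta}
\frac{e^{igq^{\alpha\beta}\phi_j}}{2i\sin(\pi gq^{\alpha\beta})}
\quad(\alpha\neq\beta).
\end{equation}
The properties of $\phi_j$ just listed give Gauss' law in the form
\begin{equation}\label{G}
DE=-\frac{\mu}{2\pi},\qquad \Delta_jE=\rho_j,\qquad \av{E_\dg}=P .
\end{equation}

Conversely, let $F$ be any matrix field with $DF=0$, and put
$P=\av{F_\dg}$, $\rho_j=\Delta_jF$. Then $\mu=0$ by Eq.\ (\ref{ftc}) applied to
$F_\dg$. So $F-E_z$ has no jumps and is annihilated by $D$, whence
$F-E_z=e^{-igxQ}Ce^{igxQ}$ with $C$ constant. Periodicity makes $C$ commute
with $e^{-2\pi igQ}$, so $C$ is diagonal, and $C=\av{(F-E_z)_\dg}=0$. Thus
\begin{equation}\label{uniq}
DF=0\quad\Longrightarrow\quad F=E_z\ \text{ for }\
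z=(Q,\av{F_\dg},\Delta_1F,\dots,\Delta_mF).
\end{equation}

When $\mu=0$, Eq.\ (\ref{E}) reads $E(x)=e^{-igxQ}B_je^{igxQ}$ for
$x_j<x<x_{j+1}$, $j=0,\dots,m$, with the constant matrices
\begin{equation}\label{B}
\begin{split}
B_j^{\alpha\alpha}&=p^\alpha+\sum_{\ell=1}^j\rho_\ell^{\alpha\alpha}
-\sum_{\ell=1}^m\frac{\pi-x_\ell}{2\pi}\rho_\ell^{\alpha\alpha},\\
B_j^{\alpha\beta}&=\sum_{\ell=1}^m\rho_\ell^{\alpha\beta}\,
\frac{e^{igq^{\alpha\beta}[x_\ell+\pi\sgn(x_j-x_\ell)]}}
{2i\sin(\pi gq^{\alpha\beta})}\qquad(\alpha\neq\beta).
\end{split}
\end{equation}
These are the matrices $B_j$ of \cite{BL2}, where $\pi-x_\ell$ appears as
$\sum_{i=\ell}^m(x_{i+1}-x_i)$.

\medskip\noindent{\bf Two identities.}
In the Appendix we show that
\begin{equation}\label{ids}
\av{e^{igr(\phi_k-\phi_j)}}=4\sin^2(\pi gr)\,v(x_{jk},r),\qquad
\av{\phi_j\phi_k}=4\pi^2c(x_{jk}).
\end{equation}
Multiplying out $E^{\alpha\beta}E^{\beta\alpha}$ from Eq.\ (\ref{E}) and
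averaging, we therefore have
\begin{equation}\label{energy}
\cH=\tfrac12\av{\tr E_z^2}
\end{equation}
on the whole phase space.

\section{Solving the systems}
\label{sec3}

\subsection{Warm-up: the rational spin CM model}
\label{warm}

The idea is easiest to see in the model of \cite{Woj}, where there is no
variable $x$. It has one spin $\rho$, the brackets (\ref{PB}) with $2\pi g=1$,
and $\cH=\frac12\tr L^2$, where $L$ is defined by $L_\dg=P$ and
$i[Q,L]=\rho-\rho_\dg$. Take initial data with $\rho_\dg=0$. As long as its
eigenvalues are distinct, diagonalize
\[
U^{-1}(Q_0+tL_0)U=Q(t),\qquad U(0)=I,
\]
and scale the columns of $U$ so that $A=U^{-1}\dot U$ has zero diagonal. Then
$L=U^{-1}L_0U$ and $\rho=U^{-1}\rho(0)U$ still satisfy $i[Q,L]=\rho$, and we
put $P=L_\dg$. Differentiating in $t$ gives $L=\dot Q+[A,Q]$, $\dot L=[L,A]$
and $\dot\rho=[\rho,A]$. Consequently
\begin{align*}
\delta\cH=\tr(L\,\delta L)&=\tr(\dot Q\,\delta P)+\tr(A[Q,\delta L])\\
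&=\tr(\dot Q\,\delta P)-\tr(A[\delta Q,L])-i\tr(A\,\delta\rho).
\end{align*}
Since $\tr(A[\delta Q,L])=\tr(\dot P\,\delta Q)$, this is Eq.\ (\ref{crit}).
In the general case $D$ takes the place of $i[Q,\cdot\,]$, and moving it from
$A$ to $\delta E$ is an integration by parts.

\subsection{The general case}
\label{main}

Let initial data with $\mu=0$ be given, and let $Q_0$, $E_0$ and $B_j$ be their
position matrix, electric field and matrices (\ref{B}). For
$x_j\le x\le x_{j+1}$ define
\begin{equation}\label{S}
\begin{split}
S(t,x)=e^{-igxQ_0}\,e^{-igt(x-x_j)B_j}\,&e^{-igt(x_j-x_{j-1})B_{j-1}}\\
&\cdots e^{-igt(x_1-x_0)B_0}\,e^{-ig\pi Q_0}.
\end{split}
\end{equation}
This matrix is invertible and continuous in $x$, and it satisfies
$S(t,-\pi)=I$ and $\partial_xS=-ig(Q_0+tE_0)S$.

Following \cite{BL2}, we say that {\em no collisions occur in $[0,T]$} if
$S(t,\pi)$ has $N$ distinct eigenvalues for $0\le t\le T$. Assume this. Simple
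eigenvalues and their eigenvectors can be chosen smoothly on an interval, and
$S(0,\pi)=e^{-2\pi igQ_0}$. So there are a smooth invertible $V(t)$ and a
smooth diagonal $Q(t)$ with
\begin{equation}\label{V}
V(t)^{-1}S(t,\pi)V(t)=e^{-2\pi igQ(t)},\qquad V(0)=I,\quad Q(0)=Q_0 .
\end{equation}
Put
\[
U(t,x)=S(t,x)V(t)e^{ig(x+\pi)Q(t)},\qquad A=U^{-1}\dot U .
\]
Then $U(0,x)=I$ and $U(t,\pm\pi)=V(t)$. Thus $U$ and $A$ are fields without
jumps, and
\begin{equation}\label{U}
\partial_xU=ig\big(UQ-(Q_0+tE_0)U\big).
\end{equation}
Replacing $V$ by $VC$, with $C(t)$ diagonal, replaces $U$ by $UC$ and adds
$C^{-1}\dot C$ to $A_\dg$. With $C(t)=\exp(-\int_0^t\av{A_\dg}\,dt')$ we
arrange that
\begin{equation}\label{norm}
\av{A_\dg}=0 .
\end{equation}

\subsubsection*{The curve in phase space}

Let $E=U^{-1}E_0U$. Differentiating $UE=E_0U$ in $x$ and using Eq.\ (\ref{U}),
we find
\[
DE=U^{-1}\big(\partial_xE_0+ig[Q_0+tE_0,E_0]\big)U=0,
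\]
because $E_0$ commutes with itself and satisfies Eq.\ (\ref{G}) with $\mu=0$.
By Eq.\ (\ref{uniq}), $E$ is the electric field of the point $z(t)$ with
coordinates
\begin{equation}\label{z}
Q(t),\qquad P(t)=\av{E_\dg},\qquad
\rho_j(t)=U(t,x_j)^{-1}\rho_j(0)U(t,x_j).
\end{equation}
At $t=0$ this is the given initial point. From $\dot U=UA$ we get
\begin{equation}\label{dots}
\dot\rho_j=[\rho_j,A(t,x_j)],\qquad \dot E=[E,A],\qquad DA=ig(\dot Q-E).
\end{equation}
For the last relation, subtract Eq.\ (\ref{U}), multiplied on the right by $A$,
from its $t$-derivative. This leaves
$U\partial_xA=ig\big(U[A,Q]+U\dot Q-E_0U\big)$.

\subsubsection*{Integration by parts}

Fix $t$ and any variation $\delta$ of the point $z(t)$, and let $\delta E$ be
the corresponding variation of the explicit expression (\ref{E}). Varying
Eqs.\ (\ref{G}) and (\ref{energy}) gives
\begin{gather*}
D\,\delta E=-ig[\delta Q,E]-\frac{\delta\mu}{2\pi},\qquad
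\Delta_j\delta E=\delta\rho_j,\\
\av{\delta E_\dg}=\delta P,\qquad \delta\cH=\av{\tr(E\,\delta E)} .
\end{gather*}
By Eq.\ (\ref{dots}) we have $\tr(A[\delta Q,E])=\tr(\dot E\,\delta Q)$, and so
\begin{align*}
\partial_x\tr(A\,\delta E)&=\tr\big((DA)\,\delta E+A\,D\delta E\big)\\
&=ig\tr\big(\dot Q\,\delta E-E\,\delta E-\dot E\,\delta Q\big)
-\frac1{2\pi}\tr(A\,\delta\mu).
\end{align*}
Now average over $x$. The last term drops out by Eq.\ (\ref{norm}), since
$\delta\mu$ is diagonal. The field $\tr(A\,\delta E)$ jumps by
$\tr(A(t,x_j)\,\delta\rho_j)$ at $x_j$, so Eq.\ (\ref{ftc}) yields
\begin{equation}\label{key}
-\frac1{2\pi}\sum_{j=1}^m\tr\big(A(t,x_j)\,\delta\rho_j\big)
=ig\Big(\tr(\dot Q\,\delta P-\dot P\,\delta Q)-\delta\cH\Big).
\end{equation}
This is Eq.\ (\ref{crit}) with $A_j=A(t,x_j)$. Hence $z(t)$ solves Hamilton's
equations. The solution is unique because $\cH$ is holomorphic on phase space,
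and we have proved the theorem of Blom and Langmann:

\medskip\noindent{\bf Result A:}
{\em Take any complex initial data with $\mu=0$, define $S(t,x)$ by Eqs.\
(\ref{B}) and (\ref{S}), and suppose that no collisions occur in $[0,T]$. Then
the initial value problem for the Hamiltonian (\ref{H}) and the brackets
(\ref{PB}) has a unique solution on $[0,T]$. In terms of the eigenvalues
$\lambda^\alpha(t)$ of $S(t,\pi)$ it is given by
\[
q^\alpha(t)=-\frac{\log\lambda^\alpha(t)}{2\pi ig},\qquad
p^\alpha(t)=\dot q^\alpha(t),
\]
with labels and branches continued from $q^\alpha(0)$, and
\[
\rho_j(t)=e^{-ig(x_j+\pi)Q(t)}V(t)^{-1}S(t,x_j)^{-1}\rho_j(0)\,
S(t,x_j)V(t)e^{ig(x_j+\pi)Q(t)} .
\]
Here $V(t)$ diagonalizes $S(t,\pi)$ as in Eq.\ (\ref{V}) and is normalized by
Eq.\ (\ref{norm}).}

\medskip\noindent{\em Remark:}
In \cite{BL2} the normalization of $V$ is left free. Another choice conjugates
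all $\rho_j(t)$ by one diagonal matrix, which is the residual gauge freedom
discussed there. Eq.\ (\ref{norm}) selects the flow of $\cH$ itself.

\medskip\noindent{\em Remark:}
The hypothesis holds whenever the solution exists in phase space on $[0,T]$.
Otherwise there would be a first time $t_*\in(0,T]$ at which $S(t,\pi)$ has a
multiple eigenvalue. By Result A its characteristic polynomial is
$\prod_\alpha(\lambda-e^{-2\pi igq^\alpha(t)})$ for $t<t_*$, hence by
continuity also for $t=t_*$. But these roots are distinct.

\subsection{Lax pairs and conservation laws}

The relation $\dot E=[E,A]$ in Eq.\ (\ref{dots}) is a Lax equation for each
$x$. We did not need a formula for $A$, but Eq.\ (\ref{key}) supplies one: it
says that $A(t,x_j)=2\pi ig\,\cH_j$. Any other point of $(-\pi,\pi)$ can be made
a site by placing a zero spin there, which changes none of $E$, $S$ and $A$, and
$x=\pm\pi$ follows by continuity. We differentiate Eq.\ (\ref{H}), using the
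symmetries $v(x_{jk},r)=v(x_{kj},-r)$ and $c(x_{jk})=c(x_{kj})$ visible in Eq.\
(\ref{ids}), and obtain

\medskip\noindent{\bf Result B:}
{\em Along the solution in Result A we have $\dot E=[E,A]$ for every $x$, with
$E$ given by Eq.\ (\ref{E}) and\footnote{In the notation of \cite{BL2},
$A=igA_0$. The diagonal entries printed in Section 4.4 there have the opposite
sign and $\pi^3/3$ in place of $\pi^2/3$; ours agree with the Fourier
coefficients in Section 3.2 there.}
\begin{align*}
A^{\alpha\beta}&=2\pi ig\sum_{k=1}^m
v\big((x-x_k)_{2\pi},q^{\alpha\beta}\big)\rho_k^{\alpha\beta}
\qquad(\alpha\neq\beta),\\
A^{\alpha\alpha}&=2\pi ig\sum_{k=1}^m
c\big((x-x_k)_{2\pi}\big)\rho_k^{\alpha\alpha}.
\end{align*}
The quantities $\tr B_j^n=\tr E(x)^n$, $x_j<x<x_{j+1}$, with $B_j$ now evaluated
at $z(t)$, are conserved for all $j$ and all $n\ge1$.}

\medskip\noindent{\em Remark:}
The solution of the Sutherland model \cite{OP} is the case $m=1$,
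$\rho_1^{\alpha\beta}(0)=\kappa(1-\delta^{\alpha\beta})$. Indeed, by Eq.\
(\ref{z}) the matrix $\rho_1(t)+\kappa I$ has rank at most one, and its diagonal
entries equal $\kappa$ because $\mu=0$. Hence
$\rho_1^{\alpha\beta}\rho_1^{\beta\alpha}=\kappa^2$ for $\alpha\ne\beta$ at all
times, and the particles move in the pair potential
$\kappa^2/(4\sin^2(\pi gr))$. Imaginary $g$ gives the hyperbolic model.

\appendix
\section{Appendix: Proofs of the two identities}

Let $s=x_{jk}$, and let $J$ be an arc of length $|s|$ joining $x_k$ and $x_j$ on
the circle. If $s>0$ it runs in the positive direction from $x_k$ to $x_j$, and
if $s<0$ from $x_j$ to $x_k$. The function $\phi_k-\phi_j$ is piecewise
constant, jumps by $2\pi$ at $x_k$ and by $-2\pi$ at $x_j$, and has mean zero.
Therefore
\[
\phi_k-\phi_j=
\begin{cases}-s+2\pi\sgn(s)&\text{on }J,\\ -s&\text{off }J.\end{cases}
\]
This also holds for $j=k$, with $J$ empty. Putting $\theta=\pi gr$ we get
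\begin{align*}
\av{e^{igr(\phi_k-\phi_j)}}
&=e^{-igrs}\Big(1+\frac{|s|}{2\pi}\big(e^{2i\theta\sgn(s)}-1\big)\Big)\\
&=e^{-igrs}\Big(1+\frac{is}{\pi}\sin\theta\cos\theta
-\frac{|s|}\pi\sin^2\theta\Big),
\end{align*}
which is the first identity in Eq.\ (\ref{ids}). Likewise
\[
\av{(\phi_k-\phi_j)^2}=\frac{|s|}{2\pi}(2\pi-|s|)^2
+\Big(1-\frac{|s|}{2\pi}\Big)s^2=2\pi|s|-s^2 .
\]
Since $\av{\phi_j^2}=\av{\phi_k^2}=\pi^2/3$, it follows that
$\av{\phi_j\phi_k}=\pi^2/3-\pi|s|+s^2/2$, which is the second.

\begin{thebibliography}{99}

\bibitem{BL1} J.~Blom and E.~Langmann, {\em Novel integrable spin-particle
models from gauge theories on a cylinder}, Phys.\ Lett.\ B {\bf 429} (1998) 336,
solv-int/9804007.

\bibitem{BL2} J.~Blom and E.~Langmann, {\em Finding and solving Calogero-Moser
type systems using Yang-Mills gauge theories}, Nucl.\ Phys.\ B {\bf 563} (1999)
506, math-ph/9909019.

\bibitem{CM} F.~Calogero, J.\ Math.\ Phys.\ {\bf 12} (1971) 419;
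B.~Sutherland, Phys.\ Rev.\ A {\bf 5} (1972) 1372;
J.~Moser, Adv.\ Math.\ {\bf 16} (1975) 197.

\bibitem{GH} J.~Gibbons and T.~Hermsen, Physica D {\bf 11} (1984) 337.

\bibitem{Woj} S.~Wojciechowski, Phys.\ Lett.\ A {\bf 111} (1985) 101.

\bibitem{OP} M.~A.~Olshanetsky and A.~M.~Perelomov, Phys.\ Rep.\ {\bf 71} (1981)
313.

\bibitem{KKS} D.~Kazhdan, B.~Kostant and S.~Sternberg, Comm.\ Pure Appl.\ Math.\
{\bf 31} (1978) 481.

\bibitem{GN} A.~Gorsky and N.~Nekrasov, Nucl.\ Phys.\ B {\bf 414} (1994) 213,
hep-th/9304047.

\bibitem{P1} A.~P.~Polychronakos, {\em Generalized Calogero-Sutherland systems
from many-matrix models}, Nucl.\ Phys.\ B {\bf 546} (1999) 495, hep-th/9806189.

\bibitem{P2} A.~P.~Polychronakos, {\em Generalized Calogero models through
reductions by discrete symmetries}, hep-th/9810211.

\bibitem{FP1} L.~Feh\'er and B.~G.~Pusztai, {\em Spin Calogero models obtained
from dynamical $r$-matrices and geodesic motion}, math-ph/0507062.

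\bibitem{FP2} L.~Feh\'er and B.~G.~Pusztai, {\em Generalized spin Sutherland
systems revisited}, arXiv:1501.03085.

\bibitem{R} N.~Reshetikhin, {\em Periodic and open classical spin Calogero-Moser
chains}, arXiv:2302.14281.

\end{thebibliography}
\end{document}
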